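\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{problem}{Problem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{im}
\allowdisplaybreaks

\title{Product formulas for the connection coefficients of rigid $q$-difference equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the connection problem between local solutions of multiplicity one for every rigid Fuchsian $q$-difference system. The corresponding entries of Birkhoff's matrix are explicit quotients of $q$-Pochhammer symbols and theta functions, indexed by lattice vectors that depend only on the spectral type. This is the $q$-analog of Oshima's formula for rigid differential equations. We also evaluate the coefficients that connect the origin to a pole, which gives a general family of sum-product identities. Arbitrary Jordan blocks and higher order poles are allowed.
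\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Connection formulas, which compare the solutions of a linear functional equation at two singular points, are among the oldest sources of infinite product identities. The model cases for $q$-difference equations are Heine's analog of the Gauss summation,
\begin{equation}\label{E:Heine}
{_2\phi_1}\left(a,b;c;\frac{c}{ab}\right)=\frac{(c/a,c/b)_\infty}{(c,c/(ab))_\infty}\qquad(|c|<|ab|),
\end{equation}
and Watson's formula \cite[(4.3.2)]{GR},
\begin{equation}\label{E:Watson}
{_2\phi_1}(a,b;c;x)=\frac{(b,c/a)_\infty}{(c,b/a)_\infty}\frac{\theta(ax)}{\theta(x)}\,
{_2\phi_1}\left(a,\frac{aq}{c};\frac{aq}{b};\frac{cq}{abx}\right)+(a\leftrightarrow b).
\end{equation}
Throughout, $0<|q|<1$, and
\[
(x_1,\dotsc,x_p)_r:=\prod_{s=1}^p\prod_{\nu=0}^{r-1}(1-x_sq^\nu),\qquad
\theta(x):=(x,q/x)_\infty,\qquad
{_2\phi_1}(a,b;c;x):=\sum_{r\ge0}\frac{(a,b)_r}{(c,q)_r}x^r.
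\]

For differential equations, the existence of such closed forms is explained by rigidity, that is, by the absence of accessory parameters. Katz \cite{Katz} showed that middle convolutions and rank one twists reduce every irreducible rigid local system to rank one, and Crawley-Boevey \cite{CB} identified the rigid spectral types with real roots of a Kac-Moody algebra. Oshima \cite{Osh} then solved the connection problem for all rigid Fuchsian equations. He proved that the coefficient connecting two local solutions of multiplicity one is, up to elementary factors, a quotient of gamma functions, governed by the decompositions of the spectral type into two rigid pieces.

For $q$-difference equations the role of the monodromy is played by Birkhoff's connection matrix \cite{Bir}, and the algebraic side of the theory is now well developed. Sakai and Yamaguchi \cite{SY} defined spectral types, a rigidity index, and a $q$-middle convolution, which was developed further in \cite{AN,AT}. Roques \cite{Roq} studied the rigidity of Birkhoff matrices, and Rains \cite{Rai} described difference equations and their transformations in terms of rational surfaces. Closed connection formulas, however, have been found one family at a time. They include the classical extension of \eqref{E:Watson} to ${_n\phi_{n-1}}$ \cite[(4.5.2)]{GR}, the formulas of Mimachi \cite{Mim} and of Fujii and Nobukawa \cite{FN} for Jackson integrals of Jordan-Pochhammer type, and the hypergeometric systems treated in \cite{LMX,Nob}. Most recently, Arai \cite{Ara} gave connection relations for the solutions of the generalized $q$-hypergeometric equation that arise from the $q$-middle convolution. To our knowledge, the general question has remained open.

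\begin{problem}
Find the analog of Oshima's formula for all rigid Fuchsian $q$-difference systems.
\end{problem}

In this article we solve this problem. We consider systems
\begin{equation}\label{E:system}
y(x)=R(x)y(qx),\qquad R\in \mathrm{GL}_n(\C(x)),
\end{equation}
where $R$ is {\it Fuchsian}, meaning holomorphic and invertible at $0$ and $\infty$. Set $A:=R(0)$ and $B:=R(\infty)$. The {\it local data} of $R$ are four lists of pairs, each consisting of a value and a multiplicity,
\[
(a_i,\alpha_i)_{i\in I},\qquad (b_j,\alpha_j)_{j\in J},\qquad (c_k,\alpha_k)_{k\in K},\qquad (d_l,\alpha_l)_{l\in L},
\]
with disjoint index sets. The first list is the {\it Jordan list} of $A$. For each eigenvalue $a$ and each $\nu\ge1$, it has a pair with value $a$ whose multiplicity is the number of Jordan blocks for $a$ of size at least $\nu$, provided this number is positive. The second list is the Jordan list of $B$. The last two lists record the poles and zeros of $R$. Near a point $x=1/c\in\C^*$, write $R$ in its local Smith form
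\begin{equation}\label{E:Smith}
R(x)=U(x)\operatorname{diag}\left((1-cx)^{e_1},\dotsc,(1-cx)^{e_n}\right)V(x),
\end{equation}
with $U$ and $V$ holomorphic and invertible. For each $\nu\geq1$, the third list contains $(c,\#\{r: e_r\le-\nu\})$ and the fourth contains $(c,\#\{r:e_r\ge\nu\})$, again provided the multiplicity is positive. We also allow each list to contain finitely many {\it dummy} pairs, with multiplicity $0$ and any nonzero value.

The vector $\alpha\in\Lambda:=\Z^{I\sqcup J\sqcup K\sqcup L}$ is the {\it spectral type} of $R$. For $\beta\in\Lambda$ write $\beta_I:=\sum_{i\in I}\beta_i$, and likewise for $J$, $K$, and $L$. Then $\alpha_I=\alpha_J=n$ and $\alpha_K=\alpha_L=:m$. We define
\[
\langle\beta,\gamma\rangle:=\sum_s\beta_s\gamma_s-\beta_J\gamma_L-\beta_L\gamma_J,\qquad\qquad
\chi(\beta):=\frac{\prod_{j\in J}b_j^{\beta_j}\prod_{k\in K}c_k^{\beta_k}}{\prod_{i\in I}a_i^{\beta_i}\prod_{l\in L}d_l^{\beta_l}}.
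\]
Comparing $\det R$ at $0$ and $\infty$ gives the Fuchs relation $\chi(\alpha)=1$. We call $R$ {\it irreducible} if no proper nonzero subspace of $\C^n$ is invariant under all of the matrices $R(x)$. We call it {\it rigid} if, in addition,
\[
\langle\alpha,\alpha\rangle=\sum_s\alpha_s^2-2nm=2.
\]
This includes the setting of \cite{SY}. There the system is $\eta(qx)=M(x)\eta(x)$, where $M$ is a polynomial of degree $N$ with invertible constant and leading coefficients. For generic $d$, the function $y=(dx)_\infty^N\eta$ satisfies \eqref{E:system} with $R=(1-dx)^NM^{-1}$, and $\langle\alpha,\alpha\rangle$ is the rigidity index of Sakai and Yamaguchi.

An index $s$ is {\it simple} if $\alpha_s=1$. Simple indices $i\in I$, $j\in J$, and $k\in K$ give leading Laurent coefficients of rank one, and we choose
\begin{itemize}
\item a column $u$ spanning the columns of the leading coefficient of $(1-zA)^{-1}$ at $z=1/a_i$,
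\item a row $v$ spanning the rows of the leading coefficient of $(1-zB)^{-1}$ at $z=1/b_j$,
\item a row $\ell$ spanning the rows of the leading coefficient of $R(x)$ at $x=1/c_k$.
\end{itemize}
Thus $Au=a_iu$ and $vB=b_jv$, and for eigenvalues of algebraic multiplicity one these are the usual eigenvectors. The associated local solutions are the series determined by
\begin{equation}\label{E:fg}
a_if(x)=R(x)f(qx),\quad f(0)=u,\qquad\qquad g(x)R(x)=b_jg(qx),\quad g(\infty)=v.
\end{equation}
They extend meromorphically to $\C^*$. Up to powers of $x$, the function $f$ is a column of a fundamental solution at $0$, and $g$ is a row of the inverse of a fundamental solution at $\infty$. Hence $g(x)f(x)$ is, up to a power of $x$, an entry of Birkhoff's matrix.

Finally, for simple indices $s,t$ and $i\in I$, $j\in J$, set
\begin{align*}
\Delta(s,t)&:=\{\beta\in\Lambda:\ \beta_I=\beta_J,\ \beta_K=\beta_L,\ \langle\beta,\beta\rangle=2,\ \langle\alpha,\beta\rangle=1,\ \beta_s=1,\ \beta_t=0\},\\
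\Gamma(i,j)&:=\{\gamma\in\Lambda:\ \gamma_I=\gamma_J,\ \gamma_K=\gamma_L+1,\ \langle\gamma,\gamma\rangle=1,\ \langle\alpha,\gamma\rangle=0,\ \gamma_i=\gamma_j=0\}.
\end{align*}
Our main result is the following.

\begin{theorem}\label{T:Birkhoff}
Suppose that $R$ is rigid and that $i\in I$ and $j\in J$ are simple. Then $vu\ne0$, $|\Delta(i,j)|=|I|+|J|-2$, and $|\Gamma(i,j)|=|K|$. Whenever the denominators are nonzero,
\begin{equation}\label{E:main1}
\frac{g(x)f(x)}{vu}=
\frac{\displaystyle\prod_{\beta\in\Delta(i,j)}(q\chi(\beta))_\infty}
{\displaystyle\prod_{s\in I\setminus\{i\}}(qa_s/a_i)_\infty\prod_{s\in J\setminus\{j\}}(qb_s/b_j)_\infty}
\cdot\frac{\displaystyle\prod_{\gamma\in\Gamma(i,j)}\theta(\chi(\gamma)x)}{\displaystyle\prod_{s\in K}\theta(c_sx)}.
\end{equation}
\end{theorem}

\begin{remark}
The elements of $\Delta(s,t)$ correspond to the decompositions $\alpha=\beta+(\alpha-\beta)$ into two vectors of rigidity index $2$ that separate $s$ from $t$. These replace Oshima's rigid decompositions. Because the theorem gives the cardinalities, one can determine the index sets by exhibiting enough of their elements. The proof also gives an algorithm that lists them.
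\end{remark}

Theorem \ref{T:Birkhoff} is the general counterpart of \eqref{E:Watson}. The counterpart of \eqref{E:Heine} is an evaluation at a finite singular point. By \eqref{E:fg}, the number $\ell f(q/c_k)$ determines the top polar coefficient of $f$ at $1/c_k$.

\begin{theorem}\label{T:pole}
Suppose that $R$ is rigid and that $i\in I$ and $k\in K$ are simple. Then $\ell u\neq0$ and $|\Delta(i,k)|=|I|+|K|-1$. Whenever the denominator is nonzero,
\begin{equation}\label{E:main2}
\frac{\ell f(q/c_k)}{\ell u}=
\frac{\displaystyle\prod_{\beta\in\Delta(i,k)}(q\chi(\beta))_\infty}
{\displaystyle(q)_\infty\prod_{s\in I\setminus\{i\}}(qa_s/a_i)_\infty\prod_{s\in K\setminus\{k\}}(qc_s/c_k)_\infty}.
\end{equation}
\end{theorem}

Rescaling $R$ and $x$, we may arrange that $a_i=c_k=1$. The left-hand side then becomes a generating function for partitions with matrix weights.

\begin{corollary}\label{C:partitions}
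In Theorem \ref{T:pole}, suppose that $a_i=c_k=1$ and write $R(x)=\sum_{r\ge0}R_rx^r$. Then, as power series in $q$,
\[
\sum_{\lambda}\frac{\ell R_{\mu_1}R_{\mu_2}\dotsm R_{\mu_N}u}{\ell u}\,q^{|\lambda|}
=\frac{\prod_{\beta\in\Delta(i,k)}(q\chi(\beta))_\infty}{(q)_\infty\prod_{s\in I\setminus\{i\}}(qa_s)_\infty\prod_{s\in K\setminus\{k\}}(qc_s)_\infty}.
\]
Here $\lambda$ runs over all partitions, $N$ is its largest part, and $\mu_r$ is the number of parts equal to $r$.
\end{corollary}

The proofs alternate between multiplying a solution by infinite products and multiplying a sequence of Taylor coefficients by finite products. Bringmann, Jennings-Shaffer, and Mahlburg \cite{BJM} used this device, together with Appell's comparison theorem, to evaluate solutions of certain third order equations from partition theory. For systems we pass between a function and its coefficients by a duality of Harnad type \cite{Har}. The resulting operation plays the role of the $q$-middle convolution (compare \cite{AN}). The reduction of rigid equations by reflections goes back to \cite{Katz,CB}, and for difference equations it appears in geometric form in \cite{Rai}. We prove the version that we need. Following Oshima, we choose the reflections so that they avoid the two simple indices. The main new point is that suitably normalized connection coefficients are exactly invariant under every step.

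Section \ref{S:Prel} collects the facts that we need about local solutions and rational matrices, and introduces the two reduction steps. In Section \ref{S:Steps} we determine their effect on the connection coefficients, and in Section \ref{S:Proofs} we deduce the results above. Section \ref{S:Examples} works out the hypergeometric and even families, and Section \ref{S:Conc} discusses the hypotheses.

\section{Preliminary Results}\label{S:Prel}

\subsection{Local solutions and a limit formula}\label{S:local}
We keep $R$ fixed and regard $q$ as a variable. Writing $R=\sum_r R_rx^r$ and $f=\sum_r f_rx^r$, the first equation of \eqref{E:fg} reads
\[
(a_i-q^rA)f_r=\sum_{\nu=0}^{r-1}q^\nu R_{r-\nu}f_\nu .
\]
If $\prod_{s\in I}(qa_s/a_i)_\infty\ne0$, then the matrices $(a_i-q^rA)^{-1}$ with $r\geq1$ exist and are bounded, locally uniformly in $q$. By induction $f_r$ grows at most geometrically. Thus $f$ is holomorphic in $(x,q)$ for small $x$, including at $q=0$. Equation \eqref{E:fg} continues $f$ to $\C$, with poles only among the points $q^{-r}/c_s$ with $r\ge0$ and $s\in K$.

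The function $g(q/x)^T$ satisfies an equation of the same shape, with $R(1/x)^T$ in place of $R(x)$. Hence $g$ exists if $\prod_{s\in J}(qb_s/b_j)_\infty\neq0$, and its poles lie among the points $q^r/c_s$ with $r\ge1$.

Now fix $x\in\C^*$ with $c_sx\ne1$ for all $s\in K$. The denominators in \eqref{E:main1} and \eqref{E:main2} vanish on a discrete subset of $0<|q|<1$, and both sides are holomorphic in $q$ on its connected complement. It therefore suffices to prove the theorems for small $|q|$. Only finitely many systems occur in each proof, and {\it from now on $|q|$ is assumed to be sufficiently small} in terms of all of them. In particular, the series for $f$ and $g$ converge on a common annulus.

We use the following elementary form of Appell's comparison theorem (see \cite[Proposition 2.1]{BJM}). If $G$ is holomorphic on a neighborhood of $|x|\le1/|c|$, then
\begin{equation}\label{E:Appell}
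\frac{G(x)}{1-cx}=\sum_{r\ge0}p_rx^r\qquad\text{implies}\qquad G(1/c)=\lim_{r\to\infty}c^{-r}p_r.
\end{equation}
Indeed, the numbers $c^{-r}p_r$ are the partial sums of the series for $G(1/c)$.

\subsection{Realizations and the dual system}
A {\it realization} of $R$ is an expression
\begin{equation}\label{E:real}
R(x)=A+xX(1-xC)^{-1}Y
\end{equation}
with constant matrices $C$, $X$, and $Y$. It is {\it minimal} if no nonzero $C$-invariant subspace lies in $\ker X$ and no proper $C$-invariant subspace contains $\im Y$. We quote a standard result, which is found in \cite[Sections 7.1 and 7.2]{GLR} in terms of the variable $1/x$.

\begin{proposition}\label{P:real}
Every Fuchsian $R$ has a minimal realization. In any minimal realization $C$ has size $m$. Apart from dummy pairs, the third and fourth lists of $R$ are the Jordan lists of $C$ and of $D:=C-YA^{-1}X$, respectively.
\end{proposition}

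In particular, $C$ and $D$ are invertible, and $B=A-XC^{-1}Y$.

We often use the following consequence of minimality. Let $E$ be the leading Laurent coefficient of $(1-xC)^{-1}$ at a pole $1/c$. Its columns and rows lie in the right and left eigenspaces of $C$ for $c$. By minimality, multiplication by $X$ is injective on the first space, and multiplication by $Y$ is injective on the second. Therefore
\begin{equation}\label{E:lead}
\begin{gathered}
R(x)\text{ and }(1-xC)^{-1}\text{ have poles of the same order at }1/c,\\
\text{and the leading coefficient of $R$ there is }c^{-1}XEY.
\end{gathered}
\end{equation}

Given a minimal realization \eqref{E:real}, we define the {\it dual} of $R$ to be the $m\times m$ matrix
\begin{equation}\label{E:S}
S(z):=C+zY(1-zA)^{-1}X.
\end{equation}
Direct multiplication shows that
\begin{equation}\label{E:Sinv}
S(z)^{-1}=C^{-1}-zC^{-1}Y(1-zB)^{-1}XC^{-1}.
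\end{equation}

\begin{proposition}\label{P:dual}
Suppose that $R$ is Fuchsian, irreducible, and nonconstant. Then so is $S$, the realizations \eqref{E:S} and \eqref{E:Sinv} are minimal, and $R$ is the dual of $S$. The four lists of $S$ are, in order, the third, fourth, first, and second lists of $R$.
\end{proposition}

\begin{proof}
Since $R$ is nonconstant, $X$ and $Y$ are nonzero. An $A$-invariant subspace that lies in $\ker Y$, or that contains $\im X$, is invariant under every $R(x)$. It is therefore $0$ in the first case and $\C^n$ in the second, so \eqref{E:S} is minimal. For subspaces of either kind, invariance under $A$ is equivalent to invariance under $B=A-XC^{-1}Y$. Hence \eqref{E:Sinv} is minimal as well. We have $S(0)=C$ and $S(\infty)=D$, and Proposition \ref{P:real} gives the remaining two lists.

It remains to prove irreducibility. Let $W\neq0$ be invariant under every $S(z)$, and thus under $C$ and every $YA^rX$. Set $U:=\sum_{r\geq0}A^rXW$. Then
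\[
AU\subseteq U,\qquad YU\subseteq W,\qquad CW\subseteq W,\qquad XW\subseteq U,
\]
so $U$ is invariant under every $R(x)$. Minimality of \eqref{E:real} gives $XW\ne0$, and hence $U=\C^n$. Thus $\im Y\subseteq W$, and minimality gives $W=\C^m$.
\end{proof}

\subsection{Two reduction steps}
Let $R$ be Fuchsian, irreducible, and nonconstant. Primes always refer to the transformed system, and $\eps_s$ denotes a unit vector of $\Lambda$.

We call $(k_0,l_0)\in K\times L$ a {\it reducing pair} if $\alpha_{k_0}$ and $\alpha_{l_0}$ are maximal in their lists and $\alpha_{k_0}+\alpha_{l_0}>n$. The {\it direct step} at this pair replaces $R$ by
\[
R'(x):=\frac{1-c_{k_0}x}{1-d_{l_0}x}R(x).
\]
Similarly, $(i_0,j_0)\in I\times J$ is a reducing pair if $\alpha_{i_0}$ and $\alpha_{j_0}$ are maximal in their lists and $\alpha_{i_0}+\alpha_{j_0}>m$. The {\it dual step} at this pair replaces $R$ by the dual $R'$ of
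\begin{equation}\label{E:phi}
S'(z):=\varphi(z)S(z),\qquad\qquad\varphi(z):=\frac{1-a_{i_0}z}{1-b_{j_0}z}.
\end{equation}
We only take a dual step when some index in $I\setminus\{i_0\}$ has positive multiplicity.

\begin{proposition}\label{P:steps}
After either step, $R'$ is Fuchsian and irreducible. Its lists can be indexed by $I,J,K,L$ so that the following hold.
\begin{enumerate}
\item The two values at the reducing pair are interchanged. A direct step also multiplies every $b_j$ by $c_{k_0}/d_{l_0}$, and a dual step multiplies every $d_l$ by $a_{i_0}/b_{j_0}$. No other values change.
\item Let $\rho:=\eps_{k_0}+\eps_{l_0}$ or $\rho:=\eps_{i_0}+\eps_{j_0}$, respectively, and let $\sigma(\beta):=\beta-\langle\beta,\rho\rangle\rho$. Then $\sigma$ is an involution that preserves $\langle\cdot,\cdot\rangle$, and
\[
\alpha'=\sigma(\alpha),\qquad\chi'=\chi\circ\sigma,\qquad n'+m'<n+m.
\]
\end{enumerate}
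In particular, if $R$ is rigid, then so is $R'$.
\end{proposition}

\begin{proof}
Consider a direct step, and write $c:=c_{k_0}$ and $d:=d_{l_0}$. Clearly $R'$ is Fuchsian and irreducible, with $A'=A$ and $B'=(c/d)B$. The numbers $\alpha_{k_0}$ and $\alpha_{l_0}$ are at most $n$, so both are positive. By maximality, $\alpha_{k_0}$ is the number of negative exponents in \eqref{E:Smith} at $1/c$, and $\alpha_{l_0}$ is the number of positive exponents at $1/d$. Their sum exceeds $n$, so $c\neq d$.

The step raises every exponent at $1/c$ by one. Thus the third list loses $(c,\alpha_{k_0})$ and the fourth gains $(c,n-\alpha_{k_0})$. It lowers every exponent at $1/d$ by one, so the fourth list loses $(d,\alpha_{l_0})$ and the third gains $(d,n-\alpha_{l_0})$. We give the new pairs, which may be dummy, the vacated indices. This proves (1).

Since $\langle\beta,\rho\rangle=\beta_{k_0}+\beta_{l_0}-\beta_J$, we have $\langle\rho,\rho\rangle=2$, so $\sigma$ is a reflection. The new multiplicities are those of $\sigma(\alpha)$, and $m'=m-\langle\alpha,\rho\rangle<m$. Finally, $\chi(\rho)=c/d$ gives
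\[
\chi'(\beta)=\chi(\beta)\,(d/c)^{\beta_{k_0}+\beta_{l_0}-\beta_J}=\chi(\sigma(\beta)).
\]

For a dual step, apply the same argument to $S$. The matrix $S'$ is nonconstant, because it has a pole for each index of positive multiplicity in $I\setminus\{i_0\}$. Proposition \ref{P:dual} therefore applies to $S'$. Duality interchanges $I$ with $K$ and $J$ with $L$, which preserves $\langle\cdot,\cdot\rangle$ and inverts $\chi$. The claims follow.
\end{proof}

\begin{proposition}\label{P:exists}
Every nonconstant rigid $R$ has a reducing pair. If $n=1$, then there is one in $K\times L$. If $m=1$, then there is one in $I\times J$.
\end{proposition}

\begin{proof}
Let $M_I,M_J,M_K,M_L\geq1$ be the largest multiplicities in the four lists. Then
\[
2nm+2=\sum_s\alpha_s^2\le n(M_I+M_J)+m(M_K+M_L),
\]
so $M_I+M_J>m$ or $M_K+M_L>n$. The last two statements hold because both sums are at least $2$.
\end{proof}

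\section{Connection Coefficients under the Reduction Steps}\label{S:Steps}

Rigidity is not needed in this section. We fix a simple index $i\in I$, together with a simple index $j\in J$ or $k\in K$, and abbreviate $a:=a_i$ and $b:=b_j$. A step is {\it admissible} if its reducing pair contains neither of the two fixed indices. These indices then remain simple for $R'$.

\subsection{Direct steps}

\begin{proposition}\label{P:direct}
After an admissible direct step, we may take $u'=u$, and $v'=v$ or $\ell'=\ell$. Then, respectively,
\[
g'(x)f'(x)=\frac{\theta(c_{k_0}x)}{\theta(d_{l_0}x)}\,g(x)f(x),\qquad\qquad
\ell'f'(q/c_k)=\frac{(qc_{k_0}/c_k)_\infty}{(qd_{l_0}/c_k)_\infty}\,\ell f(q/c_k).
\]
\end{proposition}

\begin{proof}
We have $A'=A$, the matrix $B'$ is a multiple of $B$, and the leading Laurent coefficients of $R$ and $R'$ at any point are proportional. This justifies the choice of vectors. Since $b'=bc_{k_0}/d_{l_0}$, substitution in \eqref{E:fg} shows that
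\[
f'(x)=\frac{(c_{k_0}x)_\infty}{(d_{l_0}x)_\infty}f(x),\qquad\qquad
g'(x)=\frac{(q/(c_{k_0}x))_\infty}{(q/(d_{l_0}x))_\infty}g(x).
\]
Both formulas follow.
\end{proof}

\subsection{Dual steps}

\begin{proposition}\label{P:dualstep}
After an admissible dual step, the vectors can be scaled so that the following hold.
\begin{enumerate}
\item If the fixed indices are $i$ and $k$, then $\ell'u'=\ell u$ and
\[
\ell'f'(q/c_k)=\frac{(qa_{i_0}/a)_\infty}{(qb_{j_0}/a)_\infty}\,\ell f(q/c_k).
\]
\item If the fixed indices are $i$ and $j$, then $v'u'=vu$ and
\begin{equation}\label{E:dualBirkhoff}
g'(x)f'(x)=\frac{(qa_{i_0}/a,\,qb_{j_0}/b)_\infty}{(qb_{j_0}/a,\,qa_{i_0}/b)_\infty}\,g(x)f(x).
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Note that $C'=S'(0)=C$ and that the values at the fixed indices do not change. We first show that the step multiplies a sequence of Taylor coefficients by finite products. Set
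\[
w(x):=(1-xC)^{-1}Yf(qx)=:\sum_{r\ge0}w_rx^r.
\]
By \eqref{E:fg} and \eqref{E:real}, we have $af(x)=Af(qx)+xXw(x)$. With $w_{-1}:=0$, we obtain for $r\ge0$ that
\begin{equation}\label{E:fw}
(a-q^rA)f_r=Xw_{r-1},\qquad\qquad w_r-Cw_{r-1}=q^rYf_r.
\end{equation}
Eliminating $f_r$ gives
\[
w_0=Yu,\qquad\qquad w_r=S(q^r/a)w_{r-1}\quad(r\ge1).
\]
By \eqref{E:lead}, applied to \eqref{E:S}, the vector $Yu$ spans the columns of the leading coefficient of $S$ at $1/a$. The leading coefficients of $S$ and $S'=\varphi S$ are proportional, so we may scale $u'$ so that $Y'u'=Yu$. Then
\begin{equation}\label{E:wprime}
w_r'=\frac{(qa_{i_0}/a)_r}{(qb_{j_0}/a)_r}\,w_r.
\end{equation}

(1) Let $\xi$ span the rows of the leading coefficient of $(1-xC)^{-1}$ at $1/c_k$, so that $\xi C=c_k\xi$. By \eqref{E:lead}, we may scale $\xi$ so that $\ell=\xi Y$, and we may take $\ell'=\xi Y'$. Then $\ell'u'=\ell u$. Moreover $\xi w(x)=\ell f(qx)/(1-c_kx)$, and $f(qx)$ is holomorphic near $|x|\le1/|c_k|$ because $|q|$ is small. Hence \eqref{E:Appell} gives
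\[
\ell f(q/c_k)=\lim_{r\to\infty}c_k^{-r}\xi w_r.
\]
The same holds for $R'$, and the claim follows from \eqref{E:wprime}.

(2) We treat $g(x)=:\sum_{\nu\geq0} g_\nu x^{-\nu}$ in the same way. Set
\[
h(x):=xg(x)X(1-xC)^{-1}=:\sum_{\nu\ge0}h_\nu x^{-\nu},
\]
so that $bg(qx)=g(x)A+h(x)Y$. With $h_{-1}:=0$, we obtain for $\nu\ge0$ that
\begin{equation}\label{E:gh}
g_\nu(bq^{-\nu}-A)=h_\nu Y,\qquad\qquad h_{\nu-1}-h_\nu C=g_\nu X.
\end{equation}
Therefore
\[
h_0=-vXC^{-1},\qquad\qquad h_\nu=h_{\nu-1}S(q^\nu/b)^{-1}\quad(\nu\ge1).
\]
By \eqref{E:lead}, applied to \eqref{E:Sinv}, the row $h_0$ spans the rows of the leading coefficient of $S^{-1}$ at $1/b$. We may thus scale $v'$ so that $h_0'=h_0$, and then
\begin{equation}\label{E:hprime}
h_\nu'=\frac{(qb_{j_0}/b)_\nu}{(qa_{i_0}/b)_\nu}\,h_\nu.
\end{equation}

We next prove that $v'u'=vu$. From $XC^{-1}Y=A-B$ and $vB=bv$, we find that
\[
h_0S(z)=-v\left(1-zA+z(A-B)\right)(1-zA)^{-1}X=-(1-bz)\,v(1-zA)^{-1}X.
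\]
Comparing with the same identity for $S'$ gives
\begin{equation}\label{E:vX}
v'(1-zA')^{-1}X'=\varphi(z)\,v(1-zA)^{-1}X.
\end{equation}
At $z=1/a$, the leading terms of $(1-zA)^{-1}X$ and $(1-zA')^{-1}X'$ are $(1-az)^{-e}u\eta$ and $(1-az)^{-e'}u'\eta'$, for some $e,e'\geq1$ and nonzero rows $\eta,\eta'$. Compare the leading terms in $S'=\varphi S$, using $Y'u'=Yu\neq0$. This shows that $\varphi$ has leading term $\kappa(1-az)^{e-e'}$ for some $\kappa\neq0$, and that $\eta'=\kappa\eta$. The coefficient of $(1-az)^{-e'}$ in \eqref{E:vX} now gives $(v'u')\eta'=\kappa(vu)\eta$. Hence $v'u'=vu$.

To prove \eqref{E:dualBirkhoff}, expand on an annulus where the series for $f$, $g$, $f'$, and $g'$ all converge:
\[
g(x)f(x)=\sum_{N\in\Z}P_Nx^N,\qquad\qquad P_N=\sum_{r-\nu=N}g_\nu f_r.
\]
By \eqref{E:fw} and \eqref{E:gh},
\begin{align}
(bq^{r-\nu}-a)g_\nu f_r&=q^rg_\nu(bq^{-\nu}-A)f_r-g_\nu(a-q^rA)f_r\notag\\
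&=h_\nu(w_r-Cw_{r-1})-(h_{\nu-1}-h_\nu C)w_{r-1}\notag\\
&=h_\nu w_r-h_{\nu-1}w_{r-1}.\label{E:telescope}
\end{align}
Summing over $r-\nu=N$, we obtain
\[
(bq^N-a)P_N=\lim_{\nu\to\infty}h_\nu w_{\nu+N}.
\]
Together with \eqref{E:wprime} and \eqref{E:hprime}, this shows that the coefficients of $x^N$ in \eqref{E:dualBirkhoff} agree whenever $bq^N\ne a$.

Since $|q|$ is small, the only remaining case is $a=b$ and $N=0$. The quotient of infinite products in \eqref{E:dualBirkhoff} is then $1$, so it suffices to show that $g_\nu'f_\nu'=g_\nu f_\nu$ for all $\nu$. For $\nu=0$ this is $v'u'=vu$. For $\nu\ge1$ put $z:=q^\nu/a$. Equations \eqref{E:fw} and \eqref{E:gh} give
\[
g_\nu f_\nu=\frac za\,h_\nu Y(1-zA)^{-2}Xw_{\nu-1}=\frac za\,h_\nu\dot S(z)w_{\nu-1},
\]
where the dot denotes $d/dz$. Applying this to $R'$, and using \eqref{E:wprime}, \eqref{E:hprime}, and $S(z)w_{\nu-1}=w_\nu$, we get
\[
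g_\nu'f_\nu'=\frac{z}{a\varphi(z)}\,h_\nu\left(\varphi(z)\dot S(z)+\dot\varphi(z)S(z)\right)w_{\nu-1}
=g_\nu f_\nu+\frac{z\dot\varphi(z)}{a\varphi(z)}\,h_\nu w_\nu.
\]
Finally, \eqref{E:telescope} with $r=\nu$ and $a=b$ shows inductively that $h_\nu w_\nu=0$. This completes the proof.
\end{proof}

\section{Proofs of the Main Results}\label{S:Proofs}

\subsection{The inductive step}
Set
\begin{align*}
T_{ij}(x)&:=g(x)f(x)\prod_{s\in I\setminus\{i\}}(qa_s/a_i)_\infty\prod_{s\in J\setminus\{j\}}(qb_s/b_j)_\infty\prod_{s\in K}\theta(c_sx),\\
T_{ik}&:=\ell f(q/c_k)\,(q)_\infty\prod_{s\in I\setminus\{i\}}(qa_s/a_i)_\infty\prod_{s\in K\setminus\{k\}}(qc_s/c_k)_\infty.
\end{align*}
The identities to be proved are
\begin{equation}\label{E:goal}
T_{ij}(x)=vu\prod_{\beta\in\Delta(i,j)}(q\chi(\beta))_\infty\prod_{\gamma\in\Gamma(i,j)}\theta(\chi(\gamma)x),\qquad
T_{ik}=\ell u\prod_{\beta\in\Delta(i,k)}(q\chi(\beta))_\infty.
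\end{equation}

Consider an admissible step. By Proposition \ref{P:steps}(1), the only factors in the products defining $T_{ij}$ or $T_{ik}$ that change are those at the reducing pair. Their change is exactly cancelled by the multiplier in Proposition \ref{P:direct} or \ref{P:dualstep}. Thus $T_{ij}$ and $vu$, or $T_{ik}$ and $\ell u$, are unchanged.

The reflection $\sigma$ preserves $\langle\cdot,\cdot\rangle$, the differences $\beta_I-\beta_J$ and $\beta_K-\beta_L$, and the coordinates at the two fixed indices. It also interchanges $\alpha'$ and $\alpha$. Hence it maps the sets $\Delta'$ and $\Gamma'$ bijectively onto $\Delta$ and $\Gamma$. Since $\chi'=\chi\circ\sigma$, the products on the right-hand sides of \eqref{E:goal} are unchanged too.

Consequently, every assertion of the relevant theorem holds for $R$ if it holds for $R'$. We argue by induction on $n+m$, with dummy pairs allowed. Note that if the multiplicities in a list sum to at least $2$, then their maximum is attained away from any given simple index.

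\subsection{Proof of Theorem \ref{T:Birkhoff}}
Suppose that $m\ge1$. If $n=1$, then Proposition \ref{P:exists} gives a direct step, which is admissible. If $n\ge2$, then the reducing pair from Proposition \ref{P:exists} can be chosen to avoid $i$ and $j$. It therefore remains to treat $m=0$.

In this case $R$ is constant and irreducible, so $n=1$, $\alpha=\eps_i+\eps_j$, and $a_i=b_j$. Also $f=u$ and $g=v$ are nonzero scalars, so $gf=vu\ne0$. We have $\langle\alpha,\beta\rangle=\beta_i+\beta_j-\beta_L$.

If $\beta\in\Delta(i,j)$, then $\beta_K=\beta_L=0$, and so $\sum_s\beta_s^2=2$. Thus, apart from $\beta_i=1$, exactly one coordinate is nonzero. Using $\beta_I=\beta_J$, we find that
\[
\Delta(i,j)=\{\eps_i-\eps_s:s\in I\setminus\{i\}\}\cup\{\eps_i+\eps_s:s\in J\setminus\{j\}\}.
\]
The values of $\chi$ on these vectors are $a_s/a_i$ and $b_s/a_i=b_s/b_j$.

If $\gamma\in\Gamma(i,j)$, then $\gamma_L=0$, $\gamma_K=1$, and $\sum_s\gamma_s^2=1$. Hence $\Gamma(i,j)=\{\eps_s:s\in K\}$, and $\chi(\eps_s)=c_s$. This gives the stated cardinalities and the first identity in \eqref{E:goal}. \qed

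\subsection{Proof of Theorem \ref{T:pole}}
Here $n,m\ge1$. If $n,m\ge2$, then the reducing pair from Proposition \ref{P:exists} can be chosen to avoid $i$ and $k$. If $n=1<m$, then there is a reducing pair in $K\times L$ that avoids $k$. If $m=1<n$, then there is one in $I\times J$ that avoids $i$. It remains to treat $n=m=1$.

Now $\alpha=\eps_i+\eps_j+\eps_k+\eps_l$ for some $j\in J$ and $l\in L$, and all other indices are dummy. We have
\[
R(x)=a_i\frac{1-d_lx}{1-c_kx},\qquad f(x)=\frac{(d_lx)_\infty}{(c_kx)_\infty}u,\qquad \frac{d_l}{c_k}=\frac{b_j}{a_i}.
\]
Thus $\ell u\ne0$, and
\begin{equation}\label{E:base}
T_{ik}=\ell u\,(qb_j/a_i)_\infty\prod_{s\in I\setminus\{i\}}(qa_s/a_i)_\infty\prod_{s\in K\setminus\{k\}}(qc_s/c_k)_\infty.
\end{equation}

To determine $\Delta(i,k)$, consider $\beta$ with $\beta_i=1$, $\beta_k=0$, $\beta_I=\beta_J=:N$, and $\beta_K=\beta_L=:M$. The condition $\langle\alpha,\beta\rangle=1$ says that $\beta_j=N-r$ and $\beta_l=M+r$ for some $r\in\Z$. The condition $\langle\beta,\beta\rangle=2$ then becomes
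\begin{equation}\label{E:norm}
(N-M-r)^2+r^2+\sum_{s\text{ dummy}}\beta_s^2=1.
\end{equation}
The dummy coordinates in $I$, $J$, $K$, and $L$ sum to $N-1$, $r$, $M$, and $-r$, respectively. If $r\ne0$, then the left-hand side of \eqref{E:norm} exceeds $1$, so $r=0$. At most one dummy coordinate is nonzero, so those in $J$ and $L$ vanish.

If all dummy coordinates vanish, then $(N,M)=(1,0)$. Otherwise $N=M$, and this common value is $0$ or $1$ according as the nonzero coordinate lies in $I$ or in $K$. Therefore
\[
\Delta(i,k)=\{\eps_i+\eps_j\}\cup\{\eps_i-\eps_s:s\in I\setminus\{i\}\}\cup\{\alpha-\eps_k+\eps_s:s\in K\setminus\{k\}\}.
\]
This set has $|I|+|K|-1$ elements, on which $\chi$ takes the values $b_j/a_i$, $a_s/a_i$, and $c_s/c_k$. Comparison with \eqref{E:base} proves the second identity in \eqref{E:goal}. \qed

\subsection{Proof of Corollary \ref{C:partitions}}
By Section \ref{S:local}, $f$ is holomorphic at $(x,q)=(0,0)$. Iterating \eqref{E:fg} therefore gives
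\[
\ell f(q)=\ell R(q)R(q^2)\dotsm R(q^N)f(q^{N+1})=\ell R(q)R(q^2)\dotsm R(q^N)u+O(q^{N+1}).
\]
Expanding the product and using $R_0u=u$, we obtain $\ell u$ times the stated sum, restricted to partitions with parts at most $N$. Now let $N\to\infty$ and apply Theorem \ref{T:pole}. \qed

\section{Examples}\label{S:Examples}

In this section $q$ is again arbitrary, subject to the denominators being nonzero.

\subsection{The hypergeometric family}
Let $R$ be irreducible with $m=1$, with its pole at $1/c$ and no dummy pairs. Then $S(z)=c\prod_{s\in J}(1-b_sz)/\prod_{s\in I}(1-a_sz)$ is a scalar, so the function $w$ of Section \ref{S:Steps} is a multiple of a series ${_n\phi_{n-1}}$. All multiplicities equal $1$, and $\langle\alpha,\alpha\rangle=2$.

The set $\Delta(i,j)$ contains $\eps_i+\eps_s$ for $s\in J\setminus\{j\}$ and $\alpha-\eps_s-\eps_j$ for $s\in I\setminus\{i\}$. With $K=\{k\}$, the set $\Gamma(i,j)$ contains $\eps_i+\eps_j+\eps_k-\alpha$. By counting, there are no other elements. Theorem \ref{T:Birkhoff} becomes
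\[
\frac{g(x)f(x)}{vu}=\frac{\theta(b_jcx/a_i)}{\theta(cx)}\prod_{s\in I\setminus\{i\}}\frac{(qa_s/b_j)_\infty}{(qa_s/a_i)_\infty}\prod_{s\in J\setminus\{j\}}\frac{(qb_s/a_i)_\infty}{(qb_s/b_j)_\infty},
\]
which is the classical connection formula, written for a system.

\subsection{The even family}
We next use the triples of matrices from Simpson's even family \cite{Sim}. In the differential case, this family was the original motivation for Oshima's formula. Let $p\ge2$, and let $A,B\in\mathrm{GL}_{2p}(\C)$ have no common proper nonzero invariant subspace. Assume that $A$, $B$, and $A^{-1}B$ are diagonalizable, that $A-B$ is invertible, and that $A$ has distinct eigenvalues $a_1,\dotsc,a_{2p}$. We label unit vectors by the corresponding values.

First suppose that $B$ has eigenvalues $b_1,b_2,b_3$ with multiplicities $p,p-1,1$, and that $A^{-1}B$ has eigenvalues $d_1,d_2$, each with multiplicity $p$. Take
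\[
R(x)=\frac{A-xB}{1-x}.
\]
Its third list is the single pair $(c,2p)$ with $c=1$. Thus $\alpha=(1^{2p};\,p,p-1,1;\,2p;\,p,p)$, and $\langle\alpha,\alpha\rangle=2$. For the simple values $a_1$ and $b_3$, the $2p+1$ elements of $\Delta$ are
\[
\eps_{a_1}+\eps_{b_1}+\eps_c+\eps_{d_l}\quad(l=1,2),\qquad
\eps_{a_1}+\eps_{a_s}+\eps_{b_1}+\eps_{b_2}+2\eps_c+\eps_{d_1}+\eps_{d_2}\quad(2\le s\le2p).
\]
The set $\Gamma$ has one element $\gamma$. By \eqref{E:fg}, replacing $x$ by $qx$ multiplies $gf$ by $a_1/b_3$, which forces $\chi(\gamma)=b_3/a_1$. Hence
\[
\frac{g(x)f(x)}{vu}=\frac{\theta(b_3x/a_1)}{\theta(x)}\,
\frac{\left(\frac{qb_1}{a_1d_1},\frac{qb_1}{a_1d_2}\right)_\infty}{\left(\frac{qb_1}{b_3},\frac{qb_2}{b_3}\right)_\infty}
\prod_{s=2}^{2p}\frac{\left(\frac{qb_1b_2}{a_1a_sd_1d_2}\right)_\infty}{\left(\frac{qa_s}{a_1}\right)_\infty}.
\]

Now suppose instead that $B$ has eigenvalues $b_1,b_2$, each with multiplicity $p$, and that $AB^{-1}$ has eigenvalues $c_1,c_2,c_3$ with multiplicities $p,p-1,1$. Take
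\[
R(x)=(1-x)\left(A^{-1}-xB^{-1}\right)^{-1},
\]
whose fourth list is the single pair $(d,2p)$ with $d=1$. For the simple values $a_1$ and $c_3$, the $2p+2$ elements of $\Delta$ are $\alpha-\eps_{c_3}-\eps_d$ and
\[
\eps_{a_1}+\eps_{b_j}+\eps_{c_1}+\eps_d\quad(j=1,2),\qquad
\eps_{a_1}+\eps_{a_s}+\eps_{b_1}+\eps_{b_2}+\eps_{c_1}+\eps_{c_2}+2\eps_d\quad(2\le s\le2p).
\]
Theorem \ref{T:pole} gives an analog of \eqref{E:Heine} in every even order $2p\geq4$:
\[
\frac{\ell f(q/c_3)}{\ell u}=
\frac{\left(\frac{q}{c_3},\frac{qb_1c_1}{a_1},\frac{qb_2c_1}{a_1}\right)_\infty}{\left(q,\frac{qc_1}{c_3},\frac{qc_2}{c_3}\right)_\infty}
\prod_{s=2}^{2p}\frac{\left(\frac{qb_1b_2c_1c_2}{a_1a_s}\right)_\infty}{\left(\frac{qa_s}{a_1}\right)_\infty}.
\]

\section{Concluding Remarks}\label{S:Conc}

The theta functions in Theorem \ref{T:Birkhoff} can also be found without any lattice computation. Letting $q\to0$ in \eqref{E:main1}, we have $f(x)\to R(x)u/a_i$ and $g(x)\to v$. Hence
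\[
\frac{vR(x)u}{a_i\,vu}=\frac{\prod_{\gamma\in\Gamma(i,j)}(1-\chi(\gamma)x)}{\prod_{s\in K}(1-c_sx)}.
\]
In particular, all zeros of this matrix entry of a rigid system are monomials in the local data.

The rigidity hypothesis cannot be dropped. Take $A=\operatorname{diag}(1,a)$, $C=\operatorname{diag}(1,c)$, and $R(x)=A+xX(1-xC)^{-1}$, where $a$, $c$, and the $2\times2$ matrix $X$ are generic. Then $R$ and $R^T$ are irreducible and have the same local data, with $\langle\alpha,\alpha\rangle=0$. The coefficient of $q$ in the sum of Corollary \ref{C:partitions} is $X_{11}$ for $R$, but $X_{11}+X_{12}X_{21}/X_{11}$ for $R^T$. So already for index $0$, the normalized coefficient is not a function of the local data.

Like Oshima's formula, our theorems concern indices of multiplicity one in Fuchsian systems. We have not evaluated the blocks of Birkhoff's matrix that belong to higher multiplicities, and it is natural to ask whether the determinants of the square blocks are again products. It would also be interesting to treat rigid systems for which $R(0)$ or $R(\infty)$ degenerates, since many of the $q$-difference equations of partition theory are of this kind.

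\begin{thebibliography}{99}

\bibitem{AN} S. Adachi and T. Nobukawa, \emph{$q$-middle Laplace transform and its applications}, arXiv:2610.29490.

\bibitem{Ara} Y. Arai, \emph{On $q$-middle convolution and generalized $q$-hypergeometric equation}, arXiv:2610.38286.

\bibitem{AT} Y. Arai and K. Takemura, \emph{Reformulation of $q$-middle convolution and applications}, SIGMA \textbf{22} (2026), 040.

\bibitem{Bir} G. D. Birkhoff, \emph{The generalized Riemann problem for linear differential equations and the allied problems for linear difference and $q$-difference equations}, Proc. Amer. Acad. Arts Sci. \textbf{49} (1913), 521--568.

\bibitem{BJM} K. Bringmann, C. Jennings-Shaffer, and K. Mahlburg, \emph{Proofs and reductions of various conjectured partition identities of Kanade and Russell}, J. Reine Angew. Math. \textbf{766} (2020), 109--135.

\bibitem{CB} W. Crawley-Boevey, \emph{On matrices in prescribed conjugacy classes with no common invariant subspace and sum zero}, Duke Math. J. \textbf{118} (2003), 339--352.

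\bibitem{FN} T. Fujii and T. Nobukawa, \emph{Connection formula for the Jackson integral of Riemann-Papperitz type}, arXiv:2404.00969.

\bibitem{GR} G. Gasper and M. Rahman, \emph{Basic hypergeometric series}, 2nd ed., Cambridge University Press, 2004.

\bibitem{GLR} I. Gohberg, P. Lancaster, and L. Rodman, \emph{Invariant subspaces of matrices with applications}, Wiley, 1986.

\bibitem{Har} J. Harnad, \emph{Dual isomonodromic deformations and moment maps to loop algebras}, Comm. Math. Phys. \textbf{166} (1994), 337--365.

\bibitem{Katz} N. M. Katz, \emph{Rigid local systems}, Ann. of Math. Stud. \textbf{139}, Princeton University Press, 1996.

\bibitem{LMX} J. Lin, Y. Ma, and X. Xu, \emph{Explicit evaluation of the $q$-Stokes matrices for certain confluent hypergeometric $q$-difference equations}, arXiv:2412.02281.

\bibitem{Mim} K. Mimachi, \emph{Connection problem in holonomic $q$-difference system associated with a Jackson integral of Jordan-Pochhammer type}, Nagoya Math. J. \textbf{116} (1989), 149--161.

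\bibitem{Nob} T. Nobukawa, \emph{Connection problem for an extension of $q$-hypergeometric systems}, arXiv:2102.09175.

\bibitem{Osh} T. Oshima, \emph{Fractional calculus of Weyl algebra and Fuchsian differential equations}, MSJ Memoirs \textbf{28}, Mathematical Society of Japan, 2012; arXiv:1102.2792.

\bibitem{Rai} E. M. Rains, \emph{The (noncommutative) geometry of difference equations}, arXiv:2504.16187.

\bibitem{Roq} J. Roques, \emph{Birkhoff matrices, residues and rigidity for $q$-difference equations}, J. Reine Angew. Math. \textbf{706} (2015), 215--244.

\bibitem{SY} H. Sakai and M. Yamaguchi, \emph{Spectral types of linear $q$-difference equations and $q$-analog of middle convolution}, Int. Math. Res. Not. (2017), 1975--2013; arXiv:1410.3674.

\bibitem{Sim} C. T. Simpson, \emph{Products of matrices}, in: Differential geometry, global analysis, and topology, CMS Conf. Proc. \textbf{12}, American Mathematical Society, 1991, 157--185.

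\end{thebibliography}

\end{document}
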